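\documentclass[10pt,fleqn]{article}
\usepackage{mathptmx}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{eucal}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\GF}{\mathrm{GF}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\T}{\mathcal T}
\newcommand{\X}{\mathcal X}
\newcommand{\V}{\mathcal V}
\newcommand{\Q}{\mathcal Q}
\newcommand{\B}{\mathcal B}
\newcommand{\rmd}{\mathrm{d}}
\newcommand{\co}{\colon\thinspace}
\newcommand{\hol}{\mathrm{hol}}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\diag}{diag}

\begin{document}

\title{\textbf{Slicing and skinning without grafting}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

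\noindent Fix a closed connected oriented surface $S$ of genus $g \geq 2$. The characters of representations $\pi_1(S) \to \SL_2(\C)$ form an affine variety $\X_\C(S)$, on which the trace of each $\gamma$ in $\pi_1(S)$ is a regular function $I_\gamma$.

L. Bers \cite{bers} identified the space of quasifuchsian representations of $\pi_1(S)$ with the product $\T(S) \times \T(\overline S)$ of two Teichm\"uller spaces. Holding the second coordinate at $Y$ gives the \textbf{Bers slice}
\[
\B_Y = \T(S) \times \{Y\},
\]
which we place in $\X_\C(S)$ by any continuous choice of lifts from $\PSL_2(\C)$ to $\SL_2(\C)$. It is a complex manifold of dimension $-\frac32 \chi(S) = 3g-3$. We give an elementary proof of the following theorem of D. Dumas and R. Kent.

\begin{theorem}[Dumas--Kent]\label{slice}
No complex algebraic subvariety of $\X_\C(S)$ of dimension $-\frac32\chi(S)$ contains $\B_Y$. In fact, a subvariety that contains $\B_Y$ has dimension at least $6g-6$.
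\end{theorem}

The first assertion is the main theorem of \cite{DK1}. The second is that of the sequel \cite{DK2}: as $\X_\C(S)$ is irreducible of dimension $6g-6$, see \cite{goldmancomponents}, it says that $\B_Y$ is Zariski dense.

Like the earlier proofs, ours starts from the observation in \cite{DK1} that a polynomial vanishing on $\B_Y$ vanishes on the holonomy of every projective structure on $Y$. We then find a ray of projective structures along which $6g-6$ traces grow exponentially at rationally independent rates. In any nonzero polynomial in these traces one monomial outgrows the rest, and so the polynomial cannot vanish. The rates are computed by variation of constants, and their independence comes from Poincar\'e recurrence and the maximum principle. About quasifuchsian groups we need only the classical fact that small Schwarzian derivatives give points of $\B_Y$.

We know of three earlier proofs. The one in \cite{DK1} shows that an algebraic slice would produce a real algebraic set with infinitely many components. It uses the properness of the holonomy map, due to D. Gallo, M. Kapovich, and A. Marden \cite{GKM}, the grafting theorems of H. Tanigawa \cite{tanigawa} and W. Goldman \cite{goldman}, and theorems of Remmert--Stein, Chow, and Whitney. The one in \cite{DK2} shows that the Fuchsian holonomies of projective structures on $Y$ accumulate on the whole Thurston boundary. It uses the same grafting theorems, Dumas's theorem on limits of inverse grafting, and the theorem of J. Hubbard and H. Masur \cite{HM}, and finishes with G. Bergman's theorem on logarithmic limit sets \cite{bergman}. Dumas later recovered the accumulation on the Thurston boundary from Epstein surfaces and actions on $\R$--trees \cite{dumaslimits}. We use none of these results.

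The ideas have precedents all the same. Bounding the dimension from below by rates of growth is the strategy of \cite{DK2}, and the comparison of monomials is the elementary step behind Bergman's theorem. That the rates are transverse measures was shown in far greater generality in \cite{dumaslimits}. The case we need, Proposition \ref{growth}, is the Liouville--Green, or WKB, approximation \cite{olver}; versions for closed curves are given by D. Gaiotto, G. Moore, and A. Neitzke \cite{GMN} and by T. Mochizuki in the appendix to \cite{BDHH}. Closed curves suited to this approximation are constructed, for other purposes, by S. Schulz \cite{schulz} and by Y. Lin and V. Markovi\'c \cite{LM}. Lemma \ref{calabi} is E. Calabi's transitivity property of harmonic forms \cite{calabi}, and differentiating periods on the double cover is a technique familiar from \cite{HM}. What we add is the observation that these pieces suffice: one needs finitely many curves near a single quadratic differential, and no description of the limit at infinity. Each piece is proved below.

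Dumas and Kent expected their theorem to hold for punctured surfaces as well, and named properness as the obstacle. Our argument covers that case, as we explain at the end of section \ref{slicing}.

\bigskip
\noindent Now let $M$ be a compact connected oriented $3$--manifold whose boundary is incompressible and has negative Euler characteristic, and let $S_1, \ldots, S_\ell$ be the boundary components other than tori. Assume that the interior of $M$ has a complete hyperbolic metric in which no element of any $\pi_1(S_j)$ is parabolic. The space $\GF(M)$ of minimally parabolic geometrically finite structures is then parameterized by $\prod_j \T(S_j)$. The structure $X = (X_1, \ldots, X_\ell)$ restricts on $\pi_1(S_j)$ to a quasifuchsian representation $(X_j, \sigma_j(X))$, and $\sigma_M = (\sigma_1, \ldots, \sigma_\ell)$ is the \textbf{skinning map} of W. Thurston. Theorem \ref{slice} was applied in \cite{DK1} as follows.

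\begin{theorem}[Dumas--Kent]\label{skin}
For every such $M$, the map $\sigma_M$ is nonconstant.
\end{theorem}

We include a deduction that treats all boundary components at once, and so avoids the appeal to geometrization made in \cite{DK1} when $\ell > 1$. Much more is now known, as Dumas has shown that skinning maps are finite--to--one \cite{dumasfinite}.

\section{Projective structures}

Let $\Gamma \subset \SL_2(\R)$ be the Fuchsian group in $\B_Y$, identified with $\pi_1(S)$, and let $\Delta$ be the half--plane with $Y = \Delta/\Gamma$. If $\gamma \in \Gamma$ has bottom row $(c,d)$, put $j_\gamma(z) = cz+d$, so that $\gamma' = j_\gamma^{-2}$. The space $\Q(Y)$ of holomorphic quadratic differentials on $Y$ has \textit{real} dimension
\[
m = 6g-6 .
\]
On $\Delta$ we write its elements as $\varphi(z)\,\rmd z^2$, where $(\varphi \circ \gamma)(\gamma')^2 = \varphi$ for all $\gamma$ in $\Gamma$.

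Consider the equation
\begin{equation}\label{ode}
u'' = \varphi u
\end{equation}
on $\Delta$. Differentiation shows that the operator $\gamma^* u = j_\gamma \cdot (u \circ \gamma)$ takes solutions to solutions and preserves Wronskians. So if $U$ is a column of two independent solutions $u_1$ and $u_2$, the rule $\gamma^* U = \rho_\varphi(\gamma) U$ defines a representation $\rho_\varphi \co \Gamma \to \SL_2(\C)$. This is the holonomy of the projective structure with developing map $u_1/u_2$, whose Schwarzian derivative is $-2\varphi$. Taking $u_1 = z$ and $u_2 = 1$ shows that $\rho_0$ is the inclusion of $\Gamma$.

Let $\hol(\varphi)$ be the character of $\rho_\varphi$, and let
\[
T_\gamma(\varphi) = I_\gamma(\hol(\varphi))
\]
be the trace of $\gamma^*$ on the solutions of (\ref{ode}). Solutions with given initial values depend holomorphically on $\varphi$, and so $T_\gamma$ is an entire function on $\Q(Y)$.

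The following is the local form of the Bers embedding, due to L. Ahlfors and G. Weill.

\begin{theorem}[Ahlfors--Weill \cite{AW}]\label{small}
For all $\varphi$ in some neighborhood of zero in $\Q(Y)$, the character $\hol(\varphi)$ lies in $\B_Y$. \qed
\end{theorem}

\section{Growth}

Paths are piecewise smooth, and at a corner any condition on the velocity applies to both one--sided derivatives.

Call a loop $\alpha \co [0,1] \to Y$ a \textbf{transversal} for $\varphi$ if it misses the zeros of $\varphi$ and there is a continuous branch of the $1$--form $\sqrt\varphi$ along $\alpha$, the same at both ends, with $\re \sqrt\varphi(\dot\alpha) > 0$ throughout. The loop need not be simple. Its \textbf{width} is
\[
W_\alpha(\varphi) = \re \int_\alpha \sqrt\varphi \ > 0 .
\]

\begin{proposition}\label{growth}
If $\alpha$ is a transversal for $\varphi$ in the free homotopy class of $\gamma \in \Gamma$, then
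\[
\lim_{t \to +\infty} e^{-t W_\alpha(\varphi)} \, \big| T_\gamma(t^2 \varphi) \big| = 1 .
\]
\end{proposition}

\begin{proof}
Lift $\alpha$ to a path in $\Delta$ from $z_0$ to $\gamma z_0$. Along it, continue a fourth root $h$ of $\varphi$ for which $h^2 \, \rmd z$ is the given branch of $\sqrt\varphi$, and use $w = \int_{z_0} h^2 \, \rmd z$ as a local coordinate. If $v = hu$, then $u' = h v_w - h_w v$ and $u'' = h^2 (h v_{ww} - h_{ww} v)$. So the equation $u'' = t^2 \varphi u$ becomes
\[
v_{ww} = (t^2 + \kappa)\, v ,
\]
where $\kappa = h_{ww}/h$ does not depend on $t$. For the column vector $\mathbf v$ with entries $v + v_w/t$ and $v - v_w/t$, this reads
\begin{equation}\label{system}
\mathbf v_w = \left[ \, t \begin{pmatrix} 1 & 0 \\ 0 & -1 \end{pmatrix} + \frac{\kappa}{2t} \begin{pmatrix} 1 & 1 \\ -1 & -1 \end{pmatrix} \right] \mathbf v .
\end{equation}
Let $F(s)$ be the fundamental matrix of (\ref{system}) at time $s$ along the path, with $F(0)$ the identity, and let $w(s)$ be the value of $w$ at that time.

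Since the branch of $\sqrt\varphi$ closes up, the initial germs $h_0, w_0$ and the terminal germs $h_1, w_1$ satisfy
\[
h_1 \circ \gamma = \pm j_\gamma h_0 \quad \text{and} \quad w_1 \circ \gamma = w_0 + w(1) .
\]
So $(h_1 u) \circ \gamma = \pm h_0 \, \gamma^* u$, and the terminal value of $\mathbf v$ for $u$ is, up to this fixed sign, the initial value of $\mathbf v$ for $\gamma^* u$. Therefore
\[
T_\gamma(t^2\varphi) = \pm \tr F(1) .
\]

Put $N(s) = e^{-t w(s)} F(s)$. By (\ref{system}), we have $\dot N = \diag(0, -2t \dot w) N + t^{-1} B N$, where the matrix $B(s)$ is independent of $t$ and has operator norm at most some constant $C$. Variation of constants gives
\[
N(s) = D(s,0) + \frac1t \int_0^s D(s,r) B(r) N(r) \, \rmd r ,
\]
where $D(s,r) = \diag\big(1, e^{-2t(w(s) - w(r))}\big)$. As $\re w(s)$ is increasing, $\|D(s,r)\| \leq 1$ when $r \leq s$. So $\max \|N\| \leq 1 + (C/t) \max \|N\|$, and $\max \|N\| \leq 2$ once $t \geq 2C$. Then $\|N(1) - D(1,0)\| \leq 2C/t$. Since $\re w(1) = W_\alpha(\varphi) > 0$, it follows that $e^{-t w(1)} F(1)$ tends to $\diag(1,0)$. Now take traces.
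\end{proof}

\section{Recurrence}\label{recurrence}

Fix $\varphi_0$ in $\Q(Y)$ with only simple zeros. (By Riemann--Roch the elements of $\Q(Y)$ have no common zero, and so a generic one will do, by Bertini's theorem.) Let $\Sigma \to Y$ be the double cover, branched at these zeros, on which $\varphi_0$ is the square of a holomorphic $1$--form $\omega$. The surface $\Sigma$ is compact and connected. Let $\Sigma^*$ be the complement of the zeros of $\omega$.

Call a path $\alpha$ in $\Sigma^*$ \textbf{positive} if $\re \omega(\dot\alpha) > 0$ throughout. A positive loop projects to a transversal for $\varphi_0$, which we denote by the same letter.

\begin{lemma}\label{calabi}
For any $p$ and $q$ in $\Sigma^*$, there is a positive path from $p$ to $q$.
\end{lemma}

\begin{proof}
As $\Sigma^*$ is connected and positive paths may be concatenated, we may assume that $p$ and $q$ lie in an open coordinate rectangle $R$ on which $\omega = \rmd x + i \, \rmd y$.

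Choose a smooth positive area form $\mu$ on $\Sigma$, and define a smooth vector field $\xi$ on $\Sigma$ by $\mu(\xi, \cdot) = \im \omega$. Its flow preserves $\mu$, since $\im \omega$ is closed, and fixes the zeros of $\omega$. In any rectangle like $R$, the field $\xi$ is a positive multiple of $\partial/\partial x$. So the orbits in $\Sigma^*$ are positive paths.

Let $L$ be the part of $R$ strictly to the left of $q$. By Poincar\'e recurrence, almost every point of $L$ returns to $L$ at arbitrarily large times. The orbit of such a point first crosses $R$ to the right, and so passes through some $p' \in R$ strictly to the right of $p$. Later it arrives at some $q' \in L$. Go straight from $p$ to $p'$, follow the orbit to $q'$, and go straight to $q$.
\end{proof}

\begin{proposition}\label{widths}
Some $\varphi$ in $\Q(Y)$ has transversals $\alpha_1, \ldots, \alpha_m$ whose widths are linearly independent over $\mathbb Q$.
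\end{proposition}

\begin{proof}
A positive loop $\alpha$ remains a transversal for all $\varphi$ near $\varphi_0$, with the branch $\sqrt\varphi = (\varphi/\varphi_0)^{1/2} \omega$. So $W_\alpha$ is a smooth function near $\varphi_0$, and its derivative at $\varphi_0$ is the real linear functional
\[
\rmd W_\alpha(\psi) = \frac12 \re \int_\alpha \frac{\psi}{\omega}, \qquad \psi \in \Q(Y).
\]

Suppose that $\rmd W_\alpha(\psi) = 0$ for every positive loop $\alpha$. We claim that $\psi = 0$. The $1$--form $\eta = \psi/\omega$ is holomorphic on all of $\Sigma$, for at a branch point $\omega$ vanishes to order two and the pullback of $\psi$ to order at least two. Fix $p$ in $\Sigma^*$, and use Lemma \ref{calabi} to define
\[
f(q) = \re \int_p^q \eta, \qquad q \in \Sigma^*,
\]
by integrating along a positive path. The choice of path is immaterial, as any two are completed to positive loops by the same positive path from $q$ to $p$. All points near $q$ may be reached by straight positive segments from one point just to the left of $q$, and so $\rmd f = \re \eta$ on $\Sigma^*$. On a punctured disk about a zero of $\omega$, then, $f$ is the real part of a primitive of $\eta$, and it extends harmonically over the center. Being harmonic on the compact surface $\Sigma$, the function $f$ is constant. So $\eta = 0$, which proves the claim.

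The functionals $\rmd W_\alpha$ therefore span the real dual of $\Q(Y)$. Choose $\alpha_1, \ldots, \alpha_m$ giving a basis. By the inverse function theorem, $(W_{\alpha_1}, \ldots, W_{\alpha_m})$ carries a small neighborhood of $\varphi_0$ onto an open subset of $\R^m$, and this set is not covered by the countably many rational hyperplanes.
\end{proof}

\section{Slicing}\label{slicing}

\begin{proof}[Proof of Theorem \ref{slice}]
Take $\varphi$ and $\alpha_1, \ldots, \alpha_m$ from Proposition \ref{widths}. Let $W_i$ be the width of $\alpha_i$, let $\gamma_i \in \Gamma$ represent $\alpha_i$, and consider the regular map
\[
I = (I_{\gamma_1}, \ldots, I_{\gamma_m}) \co \X_\C(S) \to \C^m .
\]

Let $P$ be a nonzero polynomial on $\C^m$. By Proposition \ref{growth}, the value of a nonzero term $a \, x_1^{k_1} \cdots x_m^{k_m}$ of $P$ at the point $I(\hol(t^2 \varphi))$ has modulus asymptotic to
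\[
|a| \, e^{t (k_1 W_1 + \cdots + k_m W_m)}
\]
as $t \to +\infty$. The $W_i$ are rationally independent, so distinct terms have distinct exponents, and the term with the largest exponent eventually exceeds the sum of the others in modulus. The entire function $P \circ I \circ \hol$ on $\Q(Y)$ is thus not identically zero. It cannot then vanish on a neighborhood of the origin, and Theorem \ref{small} shows that $P$ does not vanish on all of $I(\B_Y)$.

So $I(\B_Y)$ is Zariski dense in $\C^m$. If a subvariety $\V$, irreducible or not, contains $\B_Y$, then the regular map $I \co \V \to \C^m$ has Zariski dense image, and
\[
\dim \V \geq m = 6g-6 > -\tfrac32 \chi(S) .
\]
This proves both assertions.
\end{proof}

Suppose instead that $Y$ has genus $g$ and $n \geq 1$ punctures, with $3g-3+n > 0$. Let $\Q(Y)$ consist of the differentials with at most simple poles at the punctures, so that $m = 6g-6+2n$. These have bounded hyperbolic norm, and Theorem \ref{small} holds for them. Only section \ref{recurrence} needs adjusting.

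If $(g,n) \neq (1,1)$, then $\Q(Y)$ is the space of sections of a line bundle of degree $4g-4+n \geq 2g$ on the compactification of $Y$, and such a bundle has no base points. So we may take $\varphi_0$ with simple zeros and with a pole at every puncture. The cover $\Sigma$ now branches over the punctures too. At the points above them $\omega$ is holomorphic and nonzero and the pullback of $\psi$ is holomorphic, so $\psi/\omega$ is again holomorphic on $\Sigma$. If $(g,n) = (1,1)$, let $\Sigma$ be the torus that compactifies $Y$, with $\omega$ a nonzero holomorphic $1$--form and $\varphi_0 = \omega^2$. In either case, delete the points above the punctures from $\Sigma^*$. In Lemma \ref{calabi}, choose the recurrent point off their orbits, which form a null set, and in Proposition \ref{widths} extend $f$ over them as over the zeros. The proof then shows that a subvariety containing $\B_Y$ has dimension at least $6g-6+2n$, twice that of $\B_Y$.

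\section{Skinning}

\begin{proof}[Proof of Theorem \ref{skin}]
Let $d = -\frac32 \chi(\partial M) > 0$, the complex dimension of $\GF(M)$, and lift $\GF(M)$ continuously to the $\SL_2(\C)$--character variety of $M$. As in \cite{DK1}, we use the standard fact that $\GF(M)$ lies in an algebraic subvariety $\V$ of dimension $d$. Indeed, by Marden's stability theorem \cite{marden}, see also chapter 8 of \cite{kapovich}, it is an open subset of the algebraic set of characters taking only the values $\pm 2$ on the fundamental groups of the boundary tori, and we let $\V$ be the union of the irreducible components that it meets.

Suppose that $\sigma_M$ has the constant value $(Y_1, \ldots, Y_\ell)$. Restriction of characters is a regular map $\V \to \prod_j \X_\C(S_j)$, and it then carries $\GF(M)$ onto $\B_{Y_1} \times \cdots \times \B_{Y_\ell}$. Follow it by the product of the maps $I$ that section \ref{slicing} provides for these slices. A product of Zariski dense sets is Zariski dense, so we obtain a regular map $\V \to \C^{2d}$ with Zariski dense image. This is impossible, as $\dim \V = d < 2d$.
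\end{proof}

\end{document}
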